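\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title[Sharp intersection properties]{Sharp intersection properties for complete embedded minimal hypersurfaces and shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naff and Zhu proved that two closed embedded minimal hypersurfaces of the sphere meet in every closed hemisphere, and that two complete properly embedded shrinkers in $\R^{n+1}$ meet in the ball of radius $2\sqrt n$. They asked whether the radius $\sqrt{2n}$ suffices.

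We show that it does not, for any $n\ge2$: the optimal radius lies between $\sqrt{2n}+\frac1{60}$ and $\sqrt{2n}+\frac94$. In $\R^3$ we determine it exactly; it is $2.51\ldots$, the zero of a Kummer function. In the sphere, we obtain the hemisphere theorem as a limit of intersection theorems for a family of zones, and in $\Sph^3$ we determine all zones with the intersection property.

Our examples are smooth, embedded and without boundary. They come from a gluing theorem for weighted triple junctions.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Frankel, two closed minimal hypersurfaces of the round sphere always have a common point. Naff and Zhu \cite{NZ} showed that such a point can be found in any prescribed closed hemisphere (see also Assimos \cite{As}), and they proved related results for free boundary minimal hypersurfaces and for shrinkers. In this paper we ask how far the region of intersection can be reduced for hypersurfaces which are \emph{smooth, embedded and without boundary}. Throughout, $n\geq2$.

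We begin with the sphere. Let $t=\langle\,\cdot\,,p\rangle$ be the height function of a point $p\in\Sph^{n+1}$, and let $F$ be the even solution on $(-1,1)$ of
\begin{equation}\label{eq:F}
(1-t^2)F''-ntF'+nF=0,\qquad F(0)=1 .
\end{equation}
For $\lambda\in\R$, the set $\cZ_\lambda=\{F(t)+\lambda t\ge0\}$ is a zone $\{a_\lambda\le t\le b_\lambda\}$ with $-1<a_\lambda<0<b_\lambda<1$.

\begin{theorem}\label{thm:sphere}
\begin{enumerate}[(i)]
\item If $\Sigma_0,\Sigma_1\subset\Sph^{n+1}$ are closed immersed minimal hypersurfaces, then $\cZ_\lambda\cap\Sigma_0\cap\Sigma_1\ne\emptyset$ for every $\lambda\in\R$.
\item Suppose that a zone $\cZ=\{a\le t\le b\}\subset\Sph^3$ contains no $\cZ_\lambda$ and neither of the hemispheres $\{\pm t\ge0\}$. Then there are closed embedded minimal surfaces $\Sigma_0,\Sigma_1\subset\Sph^3$ with $\cZ\cap\Sigma_0\cap\Sigma_1=\emptyset$.
\end{enumerate}
\end{theorem}

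Since $\cZ_\lambda\subset\{t\ge-1/\lambda\}$ for $\lambda>0$, the hemisphere theorem is the limit $\lambda\to\infty$ of (i). The case $\lambda=0$ places a point of intersection in the thin band $\{|t|\le\sqrt{2/n}\}$ about any equator. In $\Sph^3$ we have $F=1-t\operatorname{artanh}t$, and the optimal symmetric band is $\{|t|\le0.833\ldots\}$.

We turn to shrinkers, the hypersurfaces of $\R^{n+1}$ which are minimal for the weight $e^{-r^2/4}$, where $r$ is the distance to the origin. Let $\cR_n$ be the least $R$ such that any two complete, properly embedded shrinkers meet in $\overline{B_R}$. Colding and Minicozzi \cite{CM} proved that $\cR_n$ is finite, and Naff and Zhu proved $\cR_n\le2\sqrt n$. The shrinking sphere shows that $\cR_n\ge\sqrt{2n}$. Naff and Zhu asked whether equality holds. This would be the exact analogue of the hemisphere theorem, and of the half-space theorem of Choi, Haslhofer, Hershkovits and White \cite{CHHW}.

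We answer the question negatively for every $n\ge2$. Let $R_n$ be the positive zero of $r\mapsto M(r^2)$, where $M(z)={}_1F_1(-\frac12;\frac n2;\frac z4)$.

\begin{theorem}\label{thm:shrinkers}
For every $n\ge2$,
\begin{equation}\label{eq:main}
\sqrt{2n}+\tfrac1{60}\;<\;\cR_n\;\le\; R_n\;<\;\min\big\{2\sqrt n,\ \sqrt{2n}+\tfrac94\big\}.
\end{equation}
Moreover $\cR_2=R_2=2.51\ldots$: for each $R<R_2$, there is a complete, properly embedded shrinker in $\R^3$ which is disjoint from a plane through the origin inside $\overline{B_R}$.
\end{theorem}

The intersection statements are the easy half of both theorems. They follow from a better choice of test function in the conformal method of \cite[Section 6]{NZ}, which goes back to Ilmanen \cite{Il}. This argument is local. In particular, $2\sqrt n$ is not the threshold for shrinkers with boundary either, contrary to what the numerics in \cite{NZ} suggest.

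The main work is in the examples. Disjoint pieces with boundary are easy to find by solving an ODE, but they say nothing about $\cR_n$ unless they can be completed without self-intersections.

\subsection{A more general result}

We first complete such pieces to \emph{singular} solutions with triple junctions, in the spirit of the lens-shaped shrinker of \cite{Lens}. These are generated by weighted geodesic nets in a two-dimensional orbit space. We then remove the singularities by the following theorem, whose terms are defined in Section \ref{sec:prelim}. A \emph{solution} means a shrinker in $\R^{n+1}$ or a minimal surface in $\Sph^3$.

\begin{theorem}\label{thm:glue}
Let $\cN$ be a nondegenerate net, and let $|\cN|$ be the singular hypersurface it generates.
\begin{enumerate}[(i)]
\item If the weights $k_e$ are even integers, then there are smooth, properly embedded solutions $\Sigma_m$ without boundary which converge to $|\cN|$ locally in the Hausdorff sense. Away from the junctions the convergence is smooth, with multiplicities $k_e$.
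\item For arbitrary weights, every compact set disjoint from $|\cN|$ is disjoint from some smooth, properly embedded solution without boundary.
\end{enumerate}
\end{theorem}

Desingularization by Scherk surfaces is due to Traizet \cite{Tr} and Kapouleas \cite{Kap}. It was applied to shrinkers by Kapouleas, Kleene and M\o ller \cite{KKM} and by Nguyen \cite{Ng}. Karcher's saddle towers were used in $\Sph^3$ by Kapouleas and Wiygul \cite{KW}, and were glued along balanced planar graphs by Chen and Traizet \cite{CT}. Our proof follows the general scheme of Kapouleas. The point to notice is that a triangle with even integer sides determines a saddle tower whose wings form three parallel families. Such a tower is a smooth embedded model for a triple junction with multiplicities.

\begin{remark}
For $n\ge3$ we do not decide whether $\cR_n=R_n$, nor whether the zones $\cZ_\lambda$ are optimal. The analogues of our sharp examples would have junctions along $\Sph^{n-1}$, whereas the gluing needs a circle factor. Our examples for $n\geq4$ have junctions along $\Sph^{n-2}\times\Sph^1$.
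\end{remark}

\subsection{Paper outline}
Section \ref{sec:prelim} introduces the test functions, nets and saddle towers. In Section \ref{sec:frankel} we prove the intersection statements, and in Section \ref{sec:glue} we prove Theorem \ref{thm:glue}. The nets are constructed in Section \ref{sec:two} for $n=2$ and in Section \ref{sec:high} for higher dimensions. Two computations are left to the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Test functions}\label{sec:test}

Differentiating \eqref{eq:F} gives $F''=-n(1-t^2)^{-(n+2)/2}$. So $F$ is concave, $F\le1-\frac n2t^2$, and $F\to-\infty$ as $t\to\pm1$. As $\lambda$ runs over $\R$, the zeros $a_\lambda$ and $b_\lambda$ increase analytically through $(-1,0)$ and $(0,1)$ respectively.

The function $M$ solves
\begin{equation}\label{eq:M}
4zM''+(2n-z)M'+\tfrac12M=0 .
\end{equation}
In its series $M=1-\frac z{4n}-\cdots$, all coefficients after the first are negative. Hence $M',M''<0$ for $z\geq0$, and $R_n^2<4n$. Evaluating \eqref{eq:M} at the zero gives $R_n^2>2n$. On $(0,R_n)$ the function $v=-\partial_r\log M(r^2)>0$ satisfies
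\[
v'=v^2+\big(\tfrac r2-\tfrac{n-1}r\big)v+\tfrac12 .
\]
Thus $v'\ge v^2+\frac12$ once $r^2\ge2n-2$, so $R_n\le\sqrt{2n-2}+\pi/\sqrt2$. This proves the last inequality in \eqref{eq:main}. For $n=2$, summing the series gives $2.51<R_2<2.52$.

\subsection{Orbit spaces}

The examples live in two settings.
\begin{enumerate}
\item[(G)] We write points of $\R^{n+1}=\R^{n-1}\times\mathbb C$ as $(y,\rho e^{i\theta})$, and set $x=|y|$ and $\omega=x^{n-2}e^{-r^2/4}$. We let $Q=\{x>0,\rho>0\}$, with its flat metric $h_0$.
\item[(S)] Here $n=2$. We write points of $\Sph^3$ as $(t,y,\rho e^{i\theta})$, and set $x=|y|$ and $\omega=1$. We let $Q=\{t^2+x^2+\rho^2=1,\ x>0,\ \rho>0\}$, with its round metric $h_0$.
\end{enumerate}
We call $\{x=0\}$ and $\{\rho=0\}$ the \emph{faces} of $Q$. The word \emph{invariant}, used alone, refers to $O(n-1)\times O(2)$. Put
\[
e^\varphi=\omega\rho,\qquad h=e^{2\varphi}h_0,\qquad \mu=\omega\rho^2 .
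\]
Away from the faces, $O(n-1)$-invariant solutions correspond to minimal surfaces in $Q\times\Sph^1$ for the metric
\begin{equation}\label{eq:g}
g=\omega(h_0+\rho^2d\theta^2)=\mu^{-1}h+\mu\,d\theta^2 ,
\end{equation}
and invariant solutions correspond to geodesics of $h$.

\subsection{Edges and stability}\label{sec:edges}

In setting (G), for a function $W(r,\theta)$ defined for large $r$, we write $\widetilde W(r,\theta,t)=W(r/\sqrt{-t},\theta)$. We regard $\widetilde W$ as a function on $[1,2]\times\Sph^1\times[-t_0,0)$, with $t_0$ small.

An \emph{edge} is an embedded $h$-geodesic $e$, generating a hypersurface $\Sigma_e$, which starts at a point of $Q$ and ends in one of three ways:
\begin{enumerate}[(a)]
\item at another point of $Q$;
\item on exactly one face, where $\Sigma_e$ closes up smoothly;
\item \emph{conically}, in setting (G). This means that, far out, the polar angle along $e$ is a function $\psi(r)$ with values in a compact subset of $(0,\frac\pi2)$, and that all derivatives of $\widetilde\psi$ are bounded.
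\end{enumerate}

Using an invariant tubular neighbourhood, we write nearby $O(n-1)$-invariant hypersurfaces as graphs of functions $W$ on $\Sigma_e$. Far out on a conical edge, $W$ is the change in polar angle at fixed $r$. The norm $\|W\|_{k,\alpha}$ is the H\"older norm on a large compact part of $\Sigma_e$ plus, in case (c), the parabolic H\"older norm of $\widetilde W$.

Let $\cM(W)$ be the weighted mean curvature of the graph times a positive factor, normalized as follows. Near the endpoints in $Q$, it is the mean curvature for $g$. Far out,
\[
\widetilde{\cM(W)}=r^2(\mathcal F-\partial_t)(\widetilde\psi+\widetilde W),
\]
where $\partial_t\psi=\mathcal F(\psi)$ is the equation of mean curvature flow for the polar angle. Then $\cM$ is a smooth map from a neighbourhood of $0$ in $C^{2,\alpha}$ to $C^{0,\alpha}$. Let $\cL$ be its linearization at $0$.

In case (c), $\widetilde{\cL W}=r^2(\mathcal E-\partial_t)\widetilde W$, where $\mathcal E$ is uniformly elliptic with bounded smooth coefficients. So if $C$ is large, then for all large $r$
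\begin{equation}\label{eq:far}
\cL(1-Cr^{-2})\le-1,\qquad \cL(1+Cr^{-2})\ge1,\qquad \cL\log r\le0 .
\end{equation}
By the first and third inequalities, the maximum principle holds far out for bounded functions, and the Dirichlet problem there with bounded data is solvable by exhaustion.

An \emph{admissible Jacobi field} is a smooth, bounded, invariant solution of $\cL W=0$ on $\Sigma_e$. In cases (b) and (c) these form a line. In case (c), \eqref{eq:far} shows that the nonzero ones are bounded away from zero at infinity. We may also measure a Jacobi field by its ambient normal speed $v$, or by its $h$-normal speed $J=e^\varphi v$. The latter solves $J''+KJ=0$ in $h$-arclength, where $K$ is the curvature of $h$.

We call $e$ \emph{strictly stable} if some admissible Jacobi field is positive on all of $\Sigma_e$, boundary included.

\begin{lemma}\label{lem:dirichlet}
If $e$ is strictly stable, then $W\mapsto(\cM(W),W|_{\partial\Sigma_e})$ is a local diffeomorphism at $0$. An admissible Jacobi field $W$ with positive boundary values is bounded below by a positive constant.
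\end{lemma}

\begin{proof}
The ODE $\cL V=-1$ has a bounded invariant solution on $\Sigma_e$; in case (c), solve it far out and continue inwards. Adding a multiple of the positive Jacobi field, we may assume $V\ge1$. Together with $\log r$ in case (c), this barrier gives the maximum principle for bounded functions on $\Sigma_e$, and
\[
\sup|W|\le C\big(\sup|\cL W|+\sup\nolimits_{\partial\Sigma_e}|W|\big).
\]
Exhaustion and the elliptic and parabolic Schauder estimates now show that the linearized map is an isomorphism. The first claim follows from the inverse function theorem, and the second from the maximum principle.
\end{proof}

In particular, a strictly stable edge moves smoothly with its endpoints in $Q$, and remains strictly stable.

In setting (G), let a dot denote the derivative in Euclidean arclength along $e$, away from its starting point. On invariant functions, the stability operator of $\Sigma_e$ is
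\[
Lu=e^{-\varphi}(e^\varphi\dot u)^{\displaystyle\cdot}+(|A|^2+\tfrac12)u .
\]

\begin{lemma}\label{lem:stable}
In setting (G), suppose that $e$ starts at $q$, and is conical or ends on a face where $e^\varphi$ vanishes. Let $v\not\equiv0$ be the normal speed of an admissible Jacobi field.
\begin{enumerate}[(i)]
\item If $-\int uLu\,e^\varphi\ge0$ for all $u$ compactly supported in the interior of $e$, then $v$ has no zero except possibly $q$.
\item Suppose $v>0$. If $u>0$ is smooth and invariant on $\Sigma_e$, $Lu\ge0$, and $u,\dot u$ grow at most polynomially, then $\dot v/v\ge\dot u/u$ at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A nonzero regular solution of the ODE does not vanish on the face. Suppose that $v$ vanishes at an interior point. Let $u$ equal $v$ beyond this point and $0$ before it. Using a cutoff (logarithmic, at a face), we see that $u$ is a limit in $H^1(e^\varphi)$ of compactly supported functions. Its second variation is zero, so it is a minimizer and solves $Lu=0$. This is impossible, since $u$ vanishes on an interval.

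(ii) The function $e^\varphi(v\dot u-u\dot v)$ has derivative $e^\varphi vLu\ge0$, and tends to $0$ at the far end. So it is nonpositive at $q$.
\end{proof}

When $n=2$, the metric $h$ extends evenly across $\{x=0\}$. Forgetting the $O(1)$ symmetry, we may then apply this subsection in the doubled orbit space as well.

\subsection{Nets}

\begin{definition}
A \emph{net} $\cN$ is a finite graph, embedded in $\overline Q$, made of strictly stable edges $e$ with weights $k_e>0$. At most one edge is conical. At each endpoint in $Q$, called a \emph{vertex}, exactly three edges meet. Their outgoing $h$-unit tangents $\tau_e$ are distinct and satisfy $\sum k_e\tau_e=0$. We put $|\cN|=\bigcup\Sigma_e$.
\end{definition}

When the vertices move, the edges move with them. The derivative of the forces $\sum k_e\tau_e$ under a displacement $\xi=(\xi_v)$ of the vertices is
\begin{equation}\label{eq:H}
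(\sH\xi)_v=\sum_{e\ni v}k_e\,\nabla_{\tau_e}J_e .
\end{equation}
Here $J_e$ is the admissible normal Jacobi field along $e$ whose end values are the normal components of $\xi$. We call $\cN$ \emph{nondegenerate} if $\sH$ is invertible.

\subsection{Saddle towers}\label{sec:towers}

We use the following construction of Karcher \cite{Kar}, in the form stated in \cite[Introduction and Appendix]{MRT}; see also \cite{PT}. Take a convex polygon with an even number of edges of equal length, where adjacent edges may be collinear. Assume that it is not a parallelogram with two sides consisting of single edges. Then the Jenkins--Serrin problem with alternating values $\pm\infty$ on the edges is solvable. The conjugate of its graph extends, by reflection in horizontal planes, to a properly embedded singly periodic minimal surface. The quotient by the period has genus zero, and one Scherk end for each edge, pointing along the oriented edge.

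Consider a vertex of a net with even integer weights. We apply the construction to the triangle with sides $k_e\tau_e$, divided into unit edges, and rescale the period to $2\pi$. This gives an embedded minimal surface
\[
T\subset\R^2\times(\R/2\pi\mathbb Z)\ni(\mathbf x,z),
\]
symmetric under $z\mapsto-z$, with $k_e$ ends, or \emph{wings}, in the direction $\tau_e$. Let $N$ be its unit normal. For the $j$th wing, let $\tau_j$ be its direction, $n_j$ the limit of $N$, and $s=\mathbf x\cdot\tau_j$. For $s\ge s_0\ge1$ the wing is a graph
\[
\mathbf x\cdot n_j=c_j+f_j(s,z),
\]
where $f_j$ and all its derivatives are $O(e^{-s})$. We set $s=s_0$ on the rest of $T$.

\emph{Parallel wings have distinct asymptotic planes.} Indeed, the gap between two of them is a positive solution of a uniformly elliptic equation in divergence form on a half-cylinder. A half-cylinder is parabolic, so the gap is at least its minimum on the boundary.

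Fix a transversal vector field $V$ on $T$ which respects the reflection, has $\langle V,N\rangle>0$, and equals $n_j$ on the $j$th wing. For graphs over $T$ in the direction $V$, the linearized mean curvature is
\[
\cA u=(\Delta_T+|A_T|^2)(\langle V,N\rangle u).
\]
Let $C^{k,\alpha}_-$ be the space of functions on $T$, even in $z$, whose local $C^{k,\alpha}$ norms are $O(e^{-s/2})$. Let $\chi_j(s)$ be a cutoff supported in the $j$th wing, equal to $1$ for $s\ge s_0+1$. Fix smooth, even, compactly supported functions $\Psi=(\Psi_1,\Psi_2)$ with $\int_T\Psi_iN_k=2\pi\delta_{ik}$ for $i,k\in\{1,2\}$.

\begin{lemma}\label{lem:tower}
For each $E\in C^{0,\alpha}_-$ there are unique $\phi\in C^{2,\alpha}_-$, $a_j\in\R$ and $\zeta\in\R^2$ such that $u=\phi+\sum a_j\chi_j$ satisfies
\[
\cA u=E+\zeta\cdot\Psi,\qquad \int_T\langle V,N\rangle u\,\Psi=0 .
\]
Moreover $\|\phi\|+|a|\le C\|E\|$, and $2\pi\zeta=-\int_TE\,(N_1,N_2)$.
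\end{lemma}

The proof is in Appendix \ref{app:tower}.

\section{Frankel properties in zones and balls}\label{sec:frankel}

On a weighted manifold with weight $e^{-f}$, and for a unit vector $\nu$, put
\[
\mathcal P_\nu u=\Delta u-\nabla^2u(\nu,\nu)-\langle\nabla f,\nabla u\rangle+(\Ric+\nabla^2f)(\nu,\nu)\,u .
\]

\begin{proposition}\label{prop:frankel}
Let $\Omega$ be a relatively compact, connected open set. Let $u$ be smooth near $\overline\Omega$, positive in $\Omega$ and zero on $\partial\Omega$, with $\mathcal P_\nu u>0$ in $\Omega$ for all $\nu$. If two properly immersed $f$-minimal hypersurfaces $\Sigma_0,\Sigma_1$ both meet $\Omega$, then $\overline\Omega\cap\Sigma_0\cap\Sigma_1\ne\emptyset$.
\end{proposition}

\begin{proof}
Suppose that the sets $\Sigma_i\cap\overline\Omega$ are a distance $\delta>0$ apart. Multiply the metric on $\Omega$ by $u^{-2}$. The new metric is complete, since $u$ is Lipschitz. A path between the hypersurfaces with an endpoint $p$ has new length at least $\int_0^\delta(u(p)+Cs)^{-1}ds$, which diverges as $p\to\partial\Omega$. So there is a shortest such path. Near its midpoint, the new distances $d_0,d_1$ from small pieces of $\Sigma_0,\Sigma_1$ are smooth.

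In the original metric, the level sets of $d_i$ move with normal speed $u$. Along the path, their weighted mean curvature $H_f=\operatorname{div}\nu-\langle\nabla f,\nu\rangle$ therefore satisfies
\[
H_f'=\langle\nabla u,\nu\rangle H_f-|A|^2u-\mathcal P_\nu u,\qquad H_f(0)=0 .
\]
Hence $H_f<0$ for both level sets through the midpoint. But $d_0+d_1$ has a local minimum there. So the two normals are opposite, and the two values of $H_f$ have nonnegative sum. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}(i) and of $\cR_n\le R_n$]
Let $\delta>0$. On the sphere, take $u=F(t)+\lambda t+\delta$. The Hessian of $t$ is $-t$ times the metric, so \eqref{eq:F} gives
\[
\mathcal P_\nu u=-F''(t)\langle\nabla t,\nu\rangle^2+n\delta>0 .
\]
Each $\Sigma_i$ meets $\{t=0\}\subset\{u>0\}$, because $\int_{\Sigma_i}t=0$.

In Gaussian space, take $f=r^2/4$ and $u=M(r^2)+\delta$. By \eqref{eq:M},
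\[
\mathcal P_\nu u=-4r^2M''(r^2)\langle\nabla r,\nu\rangle^2+\tfrac\delta2>0 .
\]
On a shrinker, the drift Laplacian of $r^2$ is $2n-r^2$. At a minimum of $r$ we thus have $r\le\sqrt{2n}<R_n$, so each $\Sigma_i$ meets $\{u>0\}$.

In both cases we apply Proposition \ref{prop:frankel} to $\Omega=\{u>0\}$ and let $\delta\to0$.
\end{proof}

\section{Desingularization of nets}\label{sec:glue}

In this section we prove Theorem \ref{thm:glue}. Part (ii) follows from part (i). Indeed, by the implicit function theorem, a nondegenerate net can be perturbed to one with rational weights, and these can be scaled to even integers. So we assume that the weights are even integers.

The constant $\Lambda\ge1$ is fixed below, and $m$ is large depending on $\Lambda$. The constants in $C$ and $O(\cdot)$ depend on neither; those in $O_\Lambda(\cdot)$ may depend on $\Lambda$. Estimates on a tower include the appropriate H\"older norms on unit balls. All objects are invariant under $\theta\mapsto-\theta$ and $\theta\mapsto\theta+2\pi/m$.

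\subsection{The approximate solutions}

Prolong each edge slightly beyond its vertices, so that it stays strictly stable. At each vertex $v$, take $h$-normal coordinates $\mathbf y$, and let $T_v$ be the associated tower. We choose the graph coordinates along the edges to be Cartesian in $\mathbf y$ near the vertices.

Take $k_e$ copies of each edge $e$, called \emph{sheets}. At each vertex of $e$, assign the $i$th sheet to the $i$th wing along $e$, counting in the direction of increasing graph coordinate. When working on wing $j$, we orient the graph coordinate by $n_j$, and we write $\sigma=\mathbf y\cdot\tau_j$.

Put $\ell=\sqrt m$. Let $\mathcal K$ be the set of data $(\xi,a,\phi,\gamma)$ with
\begin{equation}\label{eq:K}
|\xi|\le\Lambda,\qquad |a|+\|\phi\|_{C^{2,\alpha}_-}\le\Lambda^2/m,\qquad \|\gamma\|_{C^{0,\alpha}}\le m^{-6}.
\end{equation}
Here $\xi_v\in\R^2$ for each vertex, $a_j\in\R$ for each wing, and $\phi,\gamma$ are even functions on $\bigsqcup T_v$, with $\gamma$ supported in $\{\ell\le s\le\ell+3\}$.

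Given such data, rescale near $v$ by
\[
\mathbf y=\frac{\xi_v+\mu_v\mathbf x}m,\qquad\theta=\frac zm,\qquad\text{where }\mu_v=\mu(\xi_v/m).
\]
By \eqref{eq:g}, the metric $g_m=m^2\mu_v^{-1}g$ satisfies
\begin{equation}\label{eq:gm}
g_m-(|d\mathbf x|^2+dz^2)=O\big((1+|\mathbf x|)/m\big)\quad\text{in $C^3$, for }|\mathbf x|\le2\ell .
\end{equation}

For each sheet, let $W^0$ be the invariant solution of $\cM(W^0)=0$ such that, at each of its wings $j$,
\begin{equation}\label{eq:W0}
W^0|_{\sigma=0}=\big(\xi_v\cdot n_j+\mu_v(c_j+a_j)\big)/m .
\end{equation}
By Lemma \ref{lem:dirichlet}, $W^0$ agrees up to $O_\Lambda(m^{-2})$ with the admissible Jacobi field having these end values. Put $b_j=\partial_\sigma W^0|_{\sigma=0}$. Comparing with \eqref{eq:H}, we obtain
\begin{equation}\label{eq:b}
b_j=O(\Lambda/m),\qquad\sum_{j\text{ at }v}b_jn_j=\frac1m(\sH\xi)_v+O(1/m).
\end{equation}

Next, let $W$ have the same boundary values as $W^0$ on the prolonged edge, and let its graph have $g_m$-mean curvature $\gamma$. Here $\gamma$ is read in the coordinates $(s,z)$ of each wing of the sheet, and is extended by zero. This prescribes $\cM(W)$ with norm at most $Cm^{2}\|\gamma\|$. So Lemma \ref{lem:dirichlet} provides $W$, with $\|W-W^0\|_{2,\alpha}\le Cm^{-4}$. In the rescaled coordinates, the graph of $W$ is $\mathbf x\cdot n_j=c_j+w_j(s,z)$, and Taylor's theorem gives
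\begin{equation}\label{eq:w}
w_j=a_j+b_js+O_\Lambda(s^2/m^2)\qquad(s_0\le s\le\ell+4).
\end{equation}

Let $\beta_c(s)=\beta(s-c)$ be a cutoff equal to $1$ for $s\le c$ and to $0$ for $s\ge c+1$. We define an immersed hypersurface $S$ without boundary, in three pieces:
\begin{itemize}
\item over $T_v\cap\{s\le\ell+2\}$, it is the graph of $\phi+\sum\chi_jw_j$ in the direction $V$;
\item for $s_0+1\le s\le\ell+4$, it is the graph $\mathbf x\cdot n_j=c_j+w_j+\beta_{\ell+2}(f_j+\phi)$;
\item beyond $s=\ell+3$, it continues as the graphs of the functions $W$.
\end{itemize}
These descriptions agree on the overlaps. Let $H$ be the $g_m$-mean curvature of $S$ near the vertices, and put $D=H-\gamma$. This is a function on $\bigsqcup T_v$ supported in $\{s\le\ell+3\}$. Outside that region, $S$ is an exact solution.

\subsection{The error estimate}

\begin{lemma}\label{lem:error}
On $\{s\ge\ell\}$ we have $D=O(e^{-\ell/2})$. On $\{s\le\ell+2\}$ we have
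\[
D=\cA\Big(\phi+\sum\chi_j(a_j+b_js)\Big)+O(m^{-1}e^{-s/2}).
\]
\end{lemma}

\begin{proof}
On $\{s\le s_0+2\}$, the tower has $g_m$-mean curvature $O(1/m)$ by \eqref{eq:gm}, and the graph function is $O_\Lambda(1/m)$. The claim follows there from \eqref{eq:w}, as all remaining terms are $O_\Lambda(m^{-2})$.

On a wing, let $k$ be the difference in \eqref{eq:gm}. Let $\Phi(k,w,f)$ be the mean curvature of the graph of $c_j+w+f$ minus that of the graph of $c_j+w$. For $s\ge s_0+1$,
\[
D=\Phi\big(k,w_j,\beta_{\ell+2}(f_j+\phi)\big).
\]
Since $\Phi(k,w,0)=0$, both $\Phi$ and its derivatives in $(k,w)$ are $O(|f|)$. This gives the first claim.

We have $\Phi(0,0,f_j)=0$. At that point, the derivatives of $\Phi$ in $f$ and $w$ are $\cA$ and $\cA-\Delta_0$, where $\Delta_0=\partial_s^2+\partial_z^2$. So for $s\le\ell+2$,
\[
D=\cA\phi+(\cA-\Delta_0)w_j+O\big(|k||f_j|+|w_j|^2|f_j|+(|k|+|w_j|+|\phi|)|\phi|\big).
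\]
The coefficients of $\cA-\Delta_0$ are $O(e^{-s})$, so by \eqref{eq:w}
\[
(\cA-\Delta_0)w_j=\cA(a_j+b_js)+O_\Lambda(m^{-2}s^2e^{-s}).
\]
The term $|k||f_j|$ is $O(m^{-1}se^{-s})$. The other error terms are $O_\Lambda(m^{-3/2}e^{-s/2})$, because $s\le\sqrt m+2$. This proves the second claim for large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:glue}}

We define a map $(\xi,a,\phi,\gamma)\mapsto(\xi',a',\phi',\gamma')$ on $\mathcal K$. On each tower, Lemma \ref{lem:tower} gives $(\phi',a',\zeta_v)$ with
\begin{equation}\label{eq:fix}
\cA\Big(\phi'+\sum a'_j\chi_j\Big)=\beta_{\ell+1}\Big[\cA\Big(\phi+\sum a_j\chi_j\Big)-D\Big]+\zeta_v\cdot\Psi .
\end{equation}
We then set
\[
\gamma'=-(1-\beta_\ell)D,\qquad\xi'=\xi-m\,\sH^{-1}\zeta .
\]

We claim that this map preserves $\mathcal K$. Lemma \ref{lem:error} gives $\|\gamma'\|\le m^{-6}$. It also shows that the first term on the right of \eqref{eq:fix} is
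\[
-\beta_{\ell+1}\sum b_j\cA(s\chi_j)+O(m^{-1}e^{-s/2}).
\]
Hence $|a'|+\|\phi'\|\le C\Lambda/m$. Green's formula gives $\int_T(N_1,N_2)\,\cA(s\chi_j)=2\pi n_j$. So by Lemma \ref{lem:tower} and \eqref{eq:b},
\[
\zeta_v=\sum_{j\text{ at }v}b_jn_j+O(1/m)=\frac1m(\sH\xi)_v+O(1/m).
\]
Thus $|\xi'|\le C$. Fixing $\Lambda$ larger than these constants proves the claim.

For the topology of locally uniform convergence, $\mathcal K$ is compact and convex. The map is continuous for this topology, by the uniform H\"older bounds and the uniqueness in Lemmas \ref{lem:dirichlet} and \ref{lem:tower}. The Schauder--Tychonoff theorem gives a fixed point.

At a fixed point $\zeta=0$, so \eqref{eq:fix} gives $D=0$ on $\{s\le\ell+1\}$. Then $\gamma=-(1-\beta_\ell)D=-D$, that is, $H=0$. Thus $\Sigma_m=S$ is a properly immersed solution without boundary, smooth by elliptic regularity. The stated convergence is clear from the construction.

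It remains to prove embeddedness. Consider two sheets along the same edge. Their wings have distinct asymptotic planes, in the same order at each end. By \eqref{eq:W0} and Lemma \ref{lem:dirichlet}, their functions $W^0$ differ by at least $c/m$ along the whole edge, for some fixed $c>0$. Now discard the regions $\{s\le s_1\}$. What remains of $\Sigma_m$ consists of graphs which differ from the functions $W^0$ by at most $Cm^{-1}e^{-s_1/2}+Cm^{-4}$. For a large fixed $s_1$, the graphs over one edge are therefore disjoint. Graphs over different edges are disjoint too, because the net is embedded and, near a vertex, they lie in disjoint sectors. Finally, on $\{|\mathbf x|\le2s_1\}$ the rescaled surfaces converge in $C^2$ to the embedded tower $T_v$. Hence $\Sigma_m$ is embedded for large $m$. \qed

\section{Sharpness in $\R^3$ and $\Sph^3$}\label{sec:two}

In this section $n=2$. The face $\Gamma=\{x=0\}$ is a geodesic of the doubled orbit space, and it generates a plane or an equator. We parametrize it by $h$-arclength $s$, increasing with $r$ in setting (G) and with $t$ in setting (S). Its Jacobi fields are $e^\varphi$ times the solutions of \eqref{eq:M} (with $z=r^2$) or of the equation in \eqref{eq:F}. In both settings, $K=e^{-2\varphi}(K_{h_0}-\Delta_{h_0}\varphi)$ is positive.

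\subsection{Thin nets}

Suppose that points $s_1<\dots<s_p$ cut $\Gamma$ into strictly stable edges, and let $\eta_1,\dots,\eta_p>0$. Let $J$ be the continuous function which is an admissible Jacobi field on each of these edges and has $J(s_i)=\eta_i$.

\begin{lemma}\label{lem:thin}
Suppose that $J'(s_i^+)>J'(s_i^-)$ for each $i$, and that the map $(s_i,\eta_i)_i\mapsto(J'(s_i^-),J'(s_i^+))_i$ has invertible differential. Then there is a nondegenerate net which meets $\{x=0\}$ exactly at the points $s_i$.
\end{lemma}

\begin{proof}
In Fermi coordinates about $\Gamma$, place vertices at $(s_i,\varepsilon\eta_i)$, with $\varepsilon>0$ small. By Lemma \ref{lem:dirichlet}, the pieces of $\Gamma$ move with the vertices to strictly stable edges, given to first order by $\varepsilon J$ and lying in $\{x>0\}$. Join each vertex to $\Gamma$ by the segment $s=s_i$. This is an edge of type (b), strictly stable because it is short.

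Let $\vartheta_i^\pm$ be the angles of inclination of the two long edges at the $i$th vertex. As functions of $(s,\eta)$, we have $\vartheta_i^\pm/\varepsilon\to J'(s_i^\pm)$ in $C^1$. The vertex is balanced by the weights
\[
1/\cos\vartheta_i^-,\qquad 1/\cos\vartheta_i^+,\qquad \tan\vartheta_i^+-\tan\vartheta_i^->0 .
\]
We rescale these triples successively so that they agree on common edges. This gives a net.

Up to scale, $\sum k_e\tau_e=0$ is the only linear relation among the three tangents at a vertex. So a displacement in $\ker\sH$ rotates all three at the same rate. It therefore fixes every $\vartheta_i^\pm$ to first order. For small $\varepsilon$, the hypothesis then forces it to vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shrinkers} for $n=2,3$}

Let $s_*$ correspond to $r=R_2$. The field $J_0=e^\varphi M(r^2)$ is admissible at the axis, and it first vanishes at $s_*$. On the plane we have $L(r-r^{-1})=-r^{-3}<0$, so the region $\{r>1\}$ is stable. By Lemma \ref{lem:stable}(i), there is a field $J_\infty$, admissible at infinity, which is positive for $r>1$. So any $s_1$ slightly less than $s_*$ cuts $\Gamma$ into two strictly stable edges.

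Put $\alpha=J_0'/J_0$ and $\beta=J_\infty'/J_\infty$. The map in Lemma \ref{lem:thin} is $(s,\eta)\mapsto(\eta\alpha,\eta\beta)$. Since $\alpha'=-K-\alpha^2$ and $\beta'=-K-\beta^2$, its Jacobian is
\[
\eta\,(\beta-\alpha)(\alpha\beta-K).
\]
As $s\uparrow s_*$, we have $\alpha\sim(s-s_*)^{-1}\to-\infty$, while $\beta$ is smooth. So $\beta>\alpha$. If $\beta(s_*)\ne0$, then $|\alpha\beta|\to\infty$. If $\beta(s_*)=0$, then $\alpha\beta\to\beta'(s_*)=-K(s_*)\neq K(s_*)$. In either case, Lemma \ref{lem:thin} applies for all $s_1<s_*$ close to $s_*$.

Given $R<R_2$, we obtain a nondegenerate net with $|\cN|$ disjoint from the disk $\{x=0\}\cap\overline{B_R}$. By Theorem \ref{thm:glue}(ii), some complete, properly embedded shrinker is disjoint from that disk. Hence $\cR_2=R_2$. Taking products with a line gives $\cR_3\ge R_2>2.5>\sqrt6+\frac1{60}$. \qed

\subsection{Proof of Theorem \ref{thm:sphere}(ii)}

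If $0\notin[a,b]$, we take the equator $\{t=0\}$ and any other equator. Otherwise $-1<a\le0\le b<1$. Then $\{\lambda:a_\lambda\ge a\}$ and $\{\lambda:b_\lambda\le b\}$ are disjoint, closed, proper subsets of $\R$. So $a_\lambda<a$ and $b<b_\lambda$ for all $\lambda$ in a nonempty open set.

Let $s_1^*,s_2^*$ correspond to $t=a_\lambda,b_\lambda$. The Jacobi field $J_0=\rho t$ is admissible at both poles, and $J_0'=0$ only where $t^2=\frac12$. We choose $\lambda$ in the open set above so that
\begin{enumerate}[(1)]
\item $J_0'(s_i^*)\ne0$ for $i=1,2$;
\item no nonzero Jacobi field $Y$ has $Y'(s_1^*)=Y'(s_2^*)=0$.
\end{enumerate}
Each condition says that an analytic function of $\lambda$ is nonzero, so it is enough to check them for $\lambda=0$. There (1) holds because $F(1/\sqrt2)>0$. For (2), by symmetry it suffices to consider the odd field $J_0$ and the even field $\rho F$. The first is covered by (1), and the second has simple zeros at $s_i^*$.

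Now take $s_1^*<s_1<s_2<s_2^*$ and $\eta_1=\eta_2=1$, and let $s_i\to s_i^*$. The fields $\pm J_0$ and $\rho(F+\lambda t)$ show that the three pieces of $\Gamma$ are strictly stable. At $s_i$, the slope of $J$ on the outer piece is $\alpha_i=J_0'(s_i)/J_0(s_i)$, which has a finite nonzero limit. Let $\gamma_i$ be the slope on the middle piece.

By Sturm's separation theorem, no Jacobi field is positive on $[s_1^*,s_2^*]$. So $J$ becomes unbounded on the middle piece, and after normalization it converges to a positive multiple of $\rho(F+\lambda t)$. Thus $\gamma_1\to+\infty$ and $\gamma_2\to-\infty$. This gives the first hypothesis of Lemma \ref{lem:thin}.

For the second, consider an infinitesimal variation $(\dot s_i,\dot\eta_i)$ which fixes all four slopes. Let $Y$ be the resulting variation of $J$ on the middle piece, and put $K_i=K(s_i)$. Then
\[
\dot\eta_i=Y(s_i)+\gamma_i\dot s_i,\qquad Y'(s_i)=K_i\dot s_i,\qquad\alpha_i\dot\eta_i=(K_i+\alpha_i^2)\dot s_i .
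\]
It follows that
\[
Y'(s_i)=\frac{K_i\alpha_i}{K_i+\alpha_i^2-\alpha_i\gamma_i}\,Y(s_i)=o(1)\,Y(s_i).
\]
Once the $s_i$ are close to the $s_i^*$, condition (2) forces $Y=0$, and hence $\dot s_i=\dot\eta_i=0$.

Lemma \ref{lem:thin} now gives a nondegenerate net with $|\cN|$ disjoint from $\{x=0\}\cap\cZ$. We take $\Sigma_0$ to be the equator $\{x=0\}$, and obtain $\Sigma_1$ from Theorem \ref{thm:glue}(ii). \qed

\section{Shrinkers in higher dimensions}\label{sec:high}

It remains to prove the lower bound in \eqref{eq:main} for $n\ge4$. One of the two shrinkers will be the cylinder $\{\rho=\sqrt2\}$. The other comes from a net with a single vertex.

Put $d=n-1\ge3$, $X=x^2$ and $Y=\rho^2$. Let $q_*\in Q$ be the point with
\[
X_*=2d+\tfrac1{16}\sqrt d,\qquad Y_*=2 .
\]
Let $q=(x_0,\rho_0)$ be close to $q_*$, with $Y_0>2$. Writing $w=(X_0-X)/\sqrt d$, define
\begin{align*}
\Omega_1&=\{0\le X\le X_0,\ \ 0\le Y-Y_0\le w+w^2/100\},\\
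\Omega_2&=\{0\le Y\le Y_0,\ \ 0\le X-X_0\le\sqrt d\,(Y_0-Y)\},\\
\Omega_3&=\{X\ge X_0,\ \ \delta(X-X_0)\le Y-Y_0\le X-X_0\},
\end{align*}
where $\delta>0$ is small depending on $q$. These regions meet only at $q$. In Appendix \ref{app:barrier} we check that the two sides of each region which issue from $q$ are strictly convex for $h$.

\subsection{The three edges}

\begin{lemma}\label{lem:legs}
Each $\Omega_i$ contains an edge $e_i$ starting at $q$ which satisfies the hypothesis of Lemma \ref{lem:stable}(i). The edge $e_1$ ends on $\{x=0\}$, the edge $e_2$ ends on $\{\rho=0\}$, and $e_3$ is conical. Each $e_i$ meets the two sides of $\Omega_i$ only at $q$, and transversally.
\end{lemma}

\begin{proof}
Take $h$-shortest paths in $\Omega_i$ from $q$ to $\{x=\varepsilon\}$, $\{\rho=\varepsilon\}$ and $\{x=1/\varepsilon\}$ respectively. By convexity they are geodesics. As $\varepsilon\to0$, they subconverge to a geodesic $e_i$ which minimizes length in $\Omega_i$ from $q$ to the face, or to infinity. By strict convexity, $e_i$ is nowhere tangent to the sides. So it is stable for compactly supported variations. It remains to examine the far ends.

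Along $e_1$ we have $(e^\varphi\dot\rho)^{\displaystyle\cdot}=e^\varphi\varphi_\rho$. On $\Omega_1$, $\varphi_\rho$ is bounded and $e^\varphi$ is comparable to $x^{d-1}$. So $|e^\varphi\dot\rho|$ is at most a constant times the remaining $h$-length. By comparison with a segment $\rho=\text{const}$, this length is $O(x^d)$. Near the face, $e_1$ is thus a graph $\rho=f(x)$ with $f'=O(x)$. The geodesic equation
\begin{equation}\label{eq:geo}
\frac{f''}{1+f'^2}+\Big(\frac{d-1}x-\frac x2\Big)f'+\frac f2-\frac1f=0
\end{equation}
then bounds $f''$. So $\Sigma_{e_1}$ closes up as a $C^{1,1}$ solution, which is smooth. By the maximum principle, it does not touch the sides on the face either. The same argument applies to $e_2$.

For $x\ge x_0$ we have $\varphi_x<0$, so any critical point of $x$ along $e_3$ is a strict local maximum. Since $x\to\infty$, there is none. Hence $e_3$ is a graph $\rho=f(x)$, with $f$ comparable to $x$. If $|f'|$ exceeded a large constant at a large $x$, then by \eqref{eq:geo} the quantity $|\arctan f'|$ would increase at rate at least $1$ from then on, which is absurd. So $f'$ is bounded.

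The function $\hat f=\sqrt{-t}\,f(x/\sqrt{-t})$ solves
\[
\hat f_t=\frac{\hat f_{xx}}{1+\hat f_x^2}+\frac{d-1}x\hat f_x-\frac1{\hat f},
\]
and $\hat f$, $1/\hat f$ and $\hat f_x$ are bounded as $t\to0$, locally in $x>0$. Interior parabolic estimates bound all its derivatives up to $t=0$. The limit at $t=0$ is homogeneous, and so is a ray. Therefore $e_3$ is conical.
\end{proof}

By Lemma \ref{lem:stable}(i), sliding $q$ slightly along $e_1$ makes $e_1$ strictly stable. By Lemma \ref{lem:dirichlet}, there is then an open set of points $q$ for which $\Omega_1$ contains a strictly stable edge with the properties above. Within this open set, we do the same for $e_2$. So we may choose $q$ arbitrarily close to $q_*$ such that $e_1$ and $e_2$ are both strictly stable.

\subsection{Proof of Theorem \ref{thm:shrinkers} for $n\ge4$}

In the coordinates $(x,\rho)$, the three edges leave $q$ in the directions
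\[
\mathbf t_1=(-1,A),\qquad\mathbf t_2=(B,-1),\qquad\mathbf t_3=(1,C).
\]
The slopes of the sides of the $\Omega_i$ give
\[
0<A<\frac{x_0}{\sqrt d\,\rho_0},\qquad0<B<\frac{\sqrt d\,\rho_0}{x_0}<1,\qquad0<C<\frac{x_0}{\rho_0}.
\]
In particular $AB<1$. So the identity
\[
(1+BC)\,\mathbf t_1+(A+C)\,\mathbf t_2+(1-AB)\,\mathbf t_3=0
\]
provides positive balancing weights.

To prove nondegeneracy, we use on $e_1,e_2,e_3$ the positive functions
\[
u_1=1,\qquad u_2=8-Y,\qquad u_3=(X-2d+2\sqrt d)^{1/2}.
\]
Clearly $Lu_1>0$. On an invariant shrinker, the drift Laplacians of $X$ and $Y$ are $2(d-1+\dot x^2)-X$ and $2(1+\dot\rho^2)-Y$. Hence $Lu_2\ge Y/2$. As $u_3$ is concave in $x$, its drift Laplacian is least when $\dot x^2=1$. This gives
\[
u_3^3\,Lu_3\ge-X+\sqrt d\,u_3^2=(\sqrt d-1)(X-2d)>0 .
\]

At $q_*$ we have $\varphi_\rho=0$ and
\[
0<-\varphi_x=\frac{2+\sqrt d/16}{2\sqrt{X_*}}<\frac1{\sqrt{2d}}+\frac1{32\sqrt2}<0.44,
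\]
while
\[
-\partial_\rho\log u_2=\frac{\sqrt2}3>0.47,\qquad\partial_x\log u_3>\frac{16\sqrt2}{33}>0.68 .
\]
Since $B<1$ and $A,C$ are bounded, it follows that for $q$ close enough to $q_*$,
\begin{equation}\label{eq:pos}
\partial_{\mathbf t_i}(\varphi+\log u_i)>0\quad\text{at }q,\qquad i=1,2,3 .
\end{equation}

Now slide the vertex slightly along $e_3$, so that all three edges are strictly stable. They remain disjoint away from the vertex, and the strict inequalities above persist. We obtain a net $\cN$. By Lemma \ref{lem:stable}(ii) and \eqref{eq:pos}, the positive admissible Jacobi field $J_i=e^\varphi v_i$ on $e_i$ has $J_i'/J_i>0$ at the vertex. So
\[
\sH=\sum_ik_i\,\frac{J_i'}{J_i}\;\tau_i^\perp\otimes\tau_i^\perp
\]
is positive definite, and $\cN$ is nondegenerate.

The net meets the line $\{\rho=\sqrt2\}$ only along $e_2$, and there $X\ge X_*-o(1)$ as the vertex tends to $q_*$. By Theorem \ref{thm:glue}(ii), whenever $R^2<X_*+2$ there is a complete, properly embedded shrinker which is disjoint from the cylinder inside $\overline{B_R}$. Therefore, for $n\ge4$,
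\[
\cR_n^2\ge2n+\tfrac1{16}\sqrt{n-1}>2n+0.054\sqrt n>\big(\sqrt{2n}+\tfrac1{60}\big)^2 .
\]
This completes the proof of Theorem \ref{thm:shrinkers}. \qed

\appendix

\section{Jacobi fields on saddle towers}\label{app:tower}

We first show that \emph{every bounded even Jacobi field $u$ on $T$ is a combination of $N_1$ and $N_2$}. This is known from the work of Cos\'in and Ros \cite[Theorem 4.2]{CR}. We include a proof, using the conjugate Jacobi fields of Montiel and Ros \cite{MR}, to make clear that parallel wings are harmless.

Both $N$ and $u$ extend smoothly to the sphere which compactifies $T$, and there they lie in the kernel of $\Delta+|\nabla N|^2$. The Gauss map is weakly conformal, and we orient the sphere so that $N\times dN=*dN$. The fixed circle of the reflection bounds a disk $U$, the conjugate of the Jenkins--Serrin graph. So $N_3\ne0$ in $U$. On $\partial U$ we have $N_3=0$, and $u,N_1,N_2$ have zero normal derivative.

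The form $u*dN-N*du$ is closed, so on $\overline U$ it equals $dP$ for an $\R^3$-valued function $P$. The horizontal part of $P$ is constant on $\partial U$, and we take it to be zero. We have $\langle dP,dN\rangle=0$, and $d*dP=-2\,du\wedge dN$ is orthogonal to $N$. Hence $P\cdot N$ is a Jacobi field, and it vanishes on $\partial U$. Since $N_3$ is a first Dirichlet eigenfunction, $P\cdot N$ is a multiple of $N_3$. After adding a vertical constant to $P$, we have $P\cdot N=0$.

Differentiating gives $P\cdot dN=*du$. Therefore
\[
d(N\times P)=(P\cdot*dN)\,N+u\,N\times*dN=-N\,du-u\,dN .
\]
So $uN+N\times P$ is a constant vector $c$, and $u=c\cdot N$. As $u$ is even, $c_3=0$.

\begin{proof}[Proof of Lemma \ref{lem:tower}]
Pairing the equation with $N_1$ and $N_2$ gives the formula for $\zeta$. If $E=0$, then $\zeta=0$, and $\langle V,N\rangle u$ is a bounded even Jacobi field orthogonal to $\Psi$. So it vanishes, which proves uniqueness.

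The ends of $T$ are asymptotically cylindrical, with integer indicial roots. By \cite{LM}, the map $\cA:C^{2,\alpha}_-\to C^{0,\alpha}_-$ is therefore Fredholm, and its range is the annihilator of the finite-dimensional space $\mathcal J$ of even Jacobi fields which are $O(e^{s/2})$. On the $j$th wing, each $v\in\mathcal J$ is asymptotic to an affine function $p_j+q_js$, and Green's formula gives $\int v\,\cA\chi_j=-2\pi q_j$.

If $v\in\mathcal J$ annihilates every $\cA\chi_j$, then it is bounded. If it also annihilates $\Psi_1$ and $\Psi_2$, then it is zero. So these functions span the cokernel, and the equation is solvable. We subtract a horizontal translation to achieve the normalization. The estimate follows from the open mapping theorem.
\end{proof}

\section{Convexity of the regions $\Omega_i$}\label{app:barrier}

For a graph $Y=Y(X)$, the left side of \eqref{eq:geo} multiplied by $f$ is
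\[
E=\frac{Y(Y'+2XY'')-XY'^2}{Y+XY'^2}+\Big(d-1-\frac X2\Big)Y'+\frac Y2-1 .
\]
For a graph $X=X(Y)$, the corresponding quantity is
\[
E^*=\frac{X(X'+2YX'')-YX'^2}{X+YX'^2}+\Big(1-\frac Y2\Big)X'+\frac X2-(d-1).
\]
We must show that these are positive on the lower sides and negative on the upper sides. For the upper sides of $\Omega_1$ and $\Omega_2$ it suffices, by compactness, to treat $q=q_*$.

\emph{The region $\Omega_3$.} On the line $Y-Y_0=\beta(X-X_0)$,
\[
E=\frac{\beta(Y_0-\beta X_0)}{Y+X\beta^2}-\beta\Big(\frac{X_0}2-d+1\Big)+\frac{Y_0}2-1 .
\]
This is negative for $\beta=1$, and positive for small $\beta=\delta>0$.

\emph{The region $\Omega_2$.} On the lower side, $E^*=X_0/2-d+1>0$. On the upper side, $X+\sqrt d\,Y=X_*+2\sqrt d$ and $X+dY\le X_*+2d$. Since $X_*\geq2d$,
\[
E^*=-\sqrt d\;\frac{X+\sqrt d\,Y}{X+dY}+1+\frac{\sqrt d}{32}\le-\frac{\sqrt d+1}2+1+\frac{\sqrt d}{32}<0 .
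\]

\emph{The region $\Omega_1$.} On the lower side, $E=Y_0/2-1>0$. On the upper side $Y=2+w+w^2/100$, put
\[
\kappa=\frac Xd,\qquad S=-Y'=\frac{1+w/50}{\sqrt d},\qquad\Theta=\frac{XS^2}{Y+XS^2}.
\]
Substitution gives
\[
E=-\Theta(1-S)+(1-\Theta)\frac\kappa{25}+G(w),\qquad G(w)=\frac1{32}+\frac w{1600}-\frac{w^2}{200}.
\]
As $d\ge3$, we have $2-0.6w\le\kappa<2.04$ and $S<0.62$. Also $\Theta\ge\kappa/(Y+\kappa)$. Hence
\[
E\le-\frac{\kappa}{Y+\kappa}\,(0.38-0.04\,Y)+G(w).
\]
There are three cases.
\begin{itemize}
\item If $w\le3$, then $Y\le5.09$, so $E\le-0.024(2-0.6w)+G(w)$. This quadratic has negative discriminant, and so is negative.
\item If $3\le w\le7$, then $Y<9.5$, so $E\le G(w)<0$.
\item If $w\ge7$, then $E\le0.04\kappa+G(7)<0$.
\end{itemize}

\end{document}
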